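# Transverse invariance of Wu's link homology by cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao Wu proved that the Khovanov–Rozansky complex of a closed braid with potential $ax^{N+1}$ is invariant, up to graded homotopy equivalence, under transverse Markov moves. We give a short, self-contained proof. Its only tools are division by monic polynomials and the cancellation of an isomorphism in a complex. It works for every polynomial potential over every commutative ring.

## 1. Introduction

The *transverse Markov moves* on closed braids are the braid relations, conjugation, and positive stabilization $\beta\leftrightarrow\beta\sigma_n$, where $\beta$ has $n$ strands. Orevkov–Shevchishin [OS] and Wrinkle [Wr] showed that they generate transverse isotopy in the standard contact $S^3$.

Let $k$ be a commutative ring and $W\in k[x]$. Section 2 recalls the Khovanov–Rozansky complex $(\mathcal C(D),d_{mf},d_\chi)$ of a link diagram $D$ with potential $W$. It is a complex over the homotopy category $\mathrm{hmf}$ of matrix factorizations of $0$ over $k$. In *Wu's case*, $k=\mathbb Q[a]$ and $W=ax^{N+1}$, it is his complex $\mathcal C_N(D)$.

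**Theorem.** *If closed braids $D$ and $D'$ differ by transverse Markov moves, then $\mathcal C(D)$ and $\mathcal C(D')$ are homotopy equivalent as complexes over $\mathrm{hmf}$.*

*In Wu's case the equivalence preserves the $\mathbb Z_2$-grading and the homological, $a$- and $x$-gradings. Consequently the $\mathbb Z_2\oplus\mathbb Z^{3}$-graded $\mathbb Q[a]$-module $\mathcal H_N(D)=H(H(\mathcal C_N(D),d_{mf}),d_\chi)$ is invariant under these moves.*

Wu's case with $N\ge1$ is the main theorem of [Wu], Theorem 1.2.

### Earlier proofs

The only complete proof I know is Wu's [Wu, §§2–7], which builds on Khovanov and Rozansky [KR1, KR2]. For the braid relations it uses a structure theory for factorizations of infinite rank, splitting of idempotents, graphs with 3-colored edges, and computations of many morphism spaces. For stabilization it puts two factorizations in normal form and decomposes each into infinitely many explicit summands.

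A shorter route to the braid relations is known. Following Khovanov [Kh], Webster [We] replaces the factorizations of a braid by Soergel bimodules, using a spectral sequence and a Tor-vanishing argument. He then invokes Rouquier's theorem [Ro] that the resulting complexes satisfy the braid relations. Becker [Be] obtains a related comparison from Cohen–Macaulay approximation. This route does not by itself give stabilization for Wu's potential.

### What is new

The contribution is the proof, which simplifies each of the three main steps.

1. **Stabilization** follows from the splitting $S[z]=S\oplus(y-z)S[z]$. No normal form is needed, and the entry of the crossing factorization that Wu has to compute is never evaluated (§4).
2. **The passage from factorizations to modules** is a cancellation. It gives homotopy equivalences directly, with no spectral sequence and no finiteness theory (§3).
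3. **The three-crossing relation** is proved rather than quoted. The required decomposition follows from setting $t=x_3$ in $\prod(t-x_i)=\prod(t-y_i)$. It needs no morphism spaces, dimension counts or theory of Soergel bimodules (§5).

Several ingredients are known. Lemma 1 is Gaussian elimination, as in [BN]. Lemma 2 is the exclusion of variables of [KR1, KR3]. The idea of Proposition 3 is due to Khovanov and Webster. The proof of Proposition 5 is the standard one, and reducing three crossings to a symmetric complex goes back to [KR1, Ro]. For $W=ax$, the argument of §4 becomes that of [KR2]. All of these are proved below, and we take only definitions from the literature.

## 2. The complex

A *factorization* of $w$ over a commutative ring $A$ is a $\mathbb Z_2$-graded $A$-module with an odd endomorphism $d=d_{mf}$ such that $d^2=w$. Tensor products carry the signed Leibniz differential, and their potentials $w$ add. The objects of $\mathrm{hmf}$ are the factorizations of $0$ on free $k$-modules. Its morphisms are even chain maps modulo homotopy.

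The *row* $(c,b)$ is the factorization
$$A\oplus A\theta,\qquad \theta\text{ odd},\qquad d1=c\theta,\quad d\theta=b.$$

Let $D$ be an oriented link diagram. Put at least one mark on each edge and on each circle without crossings, and give each mark its own variable. The marks cut $D$ into arcs and crossings.

An arc from $y$ to $x$ is assigned the row
$$L=\Big(\frac{W(x)-W(y)}{x-y},\ x-y\Big)$$
in homological degree $0$.

Draw a crossing pointing upward, with incoming marks $y_1,y_2$ and outgoing marks $x_1,x_2$, numbered from left to right. Put
$$\ell=x_1+x_2-y_1-y_2,\qquad p=x_2-y_2,\qquad q=y_1-x_2 .$$
Then $pq=x_1x_2-y_1y_2-x_2\ell$. So the equations $\ell=pq=0$ say exactly that
$$(t-x_1)(t-x_2)=(t-y_1)(t-y_2) \tag{1}$$
as polynomials in an auxiliary variable $t$. Since $W(x_1)+W(x_2)$ is a polynomial in $x_1+x_2$ and $x_1x_2$, we can fix polynomials $u,v$ with
$$u\ell+vpq=W(x_1)+W(x_2)-W(y_1)-W(y_2). \tag{2}$$
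The two resolutions of the crossing, the smoothing and the wide edge, are assigned
$$K_0=(u,\ell)\otimes(vq,p),\qquad K_1=(u,\ell)\otimes(v,pq).$$
The maps $\chi^1:K_1\to K_0$ and $\chi^0:K_0\to K_1$ are the identity on the first row. On the second row they are
$$\chi^1(f+g\theta)=f+qg\theta,\qquad \chi^0(f+g\theta)=qf+g\theta. \tag{3}$$
Positive and negative crossings are assigned, respectively, the complexes
$$K_1\xrightarrow{\chi^1}K_0,\qquad\qquad K_0\xrightarrow{\chi^0}K_1\{0,-2\},$$
with $K_0$ in homological degree $0$.

Let $C(D)$ be the tensor product of all the pieces over their shared variables. The maps $\chi^i$ induce a differential $d_\chi$ that commutes with $d_{mf}$. The total potential is $0$. Finally, with $\operatorname{wr}$ denoting the writhe, set
$$\mathcal C(D)=\Sigma^{\operatorname{wr}(D)}C(D),\qquad \Sigma=\langle1\rangle\{1,N-1\}.$$

Here $\langle 1\rangle$ reverses parity and $\{i,j\}$ raises the bidegree by $(i,j)$. Bidegrees concern only Wu's case and should otherwise be ignored. In that case $\deg a=(2,0)$, marks have degree $(0,2)$, the polynomials $u,v$ are homogeneous, and in a row $(c,b)$
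$$\deg\theta=\deg b-(1,N+1).$$
Objects of $\mathrm{hmf}$ are then bigraded and bounded below, and morphisms preserve the bidegree. All decompositions below are homogeneous, so all the resulting equivalences preserve the gradings.

These formulas are the ones by which Wu defines his crossing maps [Wu, §§3.5, 4.1, 5.2]. The appendix gives the translation from his notation.

## 3. Cancellation

**Lemma 1.** *Let $(X,d)$ be a complex of modules or a factorization. Suppose that $X=U\oplus V\oplus Y$ as a graded module and that the component $U\to V$ of $d$ is an isomorphism. Then $X\to X/(U+dU)$ is a homotopy equivalence. The quotient is isomorphic to $Y$ as a graded module, and to $(Y,d)$ if $dY\subset Y$.*

*Proof.* The hypothesis shows that $d$ is injective on $U$ and that $X=U\oplus dU\oplus Y$. Define $h$ to be $d^{-1}$ on $dU$ and zero on $U\oplus Y$. The chain map $e=dh+hd$ takes values in $U\oplus dU$ and is the identity there. Hence $X=(U\oplus dU)\oplus\ker e$, compatibly with $d$, and $h$ contracts the first summand. ∎

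**Lemma 2.** *Let $A$ be a polynomial ring over $k$. Suppose that each of $b_1,\dots,b_m\in A$ is, up to sign, monic of positive degree in a variable that does not occur in the earlier ones. Let $M$ be a factorization on free $A$-modules such that*
$$X=(c_1,b_1)\otimes\dots\otimes(c_m,b_m)\otimes M$$
*has potential in $k$. Then the projection $X\to M/(b_1,\dots,b_m)M$, which kills all terms containing some $\theta_i$, is a homotopy equivalence of factorizations on free $k$-modules.*

*Proof.* By division with remainder, each $b_i$ is a non-zero-divisor modulo its predecessors, and each ring $A/(b_1,\dots,b_i)$ has a $k$-basis of monomials. We may therefore remove the rows one at a time.

So consider $X=(c,b)\otimes M=M\oplus\theta M$, where $b$ acts injectively on $M$ and $M/bM$ is free over $k$. Choose a graded $k$-linear splitting $M=bM\oplus Y$. Since $d(\theta f)=bf-\theta\,df$, Lemma 1 applies with $U=\theta M$ and $V=bM$. Moreover $U+dU=\theta M\oplus bM$ is the kernel of the projection. ∎

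Apply Lemma 2 to the row $L$ of an arc joining two distinct marks. The projection deletes the arc, identifies its two marks, and commutes with $d_\chi$. Hence **$C(D)$ is independent of the marking**, up to isomorphism of complexes over $\mathrm{hmf}$.

Now let $T$ be a braid diagram forming part of $D$. Give it distinct end marks, $x_i$ at the top and $y_i$ at the bottom, and let $S$ be the polynomial ring over $k$ in these marks. Then
$$C(D)=C(T)\otimes_S E,$$
where $E$ is the tensor product of the pieces outside $T$.

Define a complex of $S$-modules $F(T)$ by making the following replacements in the tensor product $C(T)$:

- the row $L$ becomes $k[x,y]/(x-y)$;
- $K_0$ becomes $I=k[x_1,x_2,y_1,y_2]/(\ell,p)$;
- $K_1$ becomes $B=k[x_1,x_2,y_1,y_2]/(\ell,pq)$;
- $\chi^1$ becomes the quotient map $B\to I$;
- $\chi^0$ becomes the map $I\to B$ given by multiplication by $q$.

Thus each resolution of $T$ contributes a ring. It is generated by the marks, subject to (1) at each wide edge and to equality of marks along arcs and smoothings. The complex $F(T)$ is Rouquier's complex of $T$.

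**Proposition 3.** *There is an isomorphism $C(D)\cong F(T)\otimes_SE$ of complexes over $\mathrm{hmf}$. Hence, if $D'$ is obtained by replacing $T$ by a braid $T'$ with $F(T)\simeq F(T')$ as complexes of $S$-modules, then $C(D)\simeq C(D')$.*

*Proof.* Fix a resolution of $D$, and list the rows belonging to $T$ from bottom to top. At an arc, $x-y$ is monic in the outgoing mark. At a crossing, first take $p$ or $pq$, which up to sign is monic in $x_2$ and does not involve $x_1$. Then take $\ell$, which is monic in $x_1$.

Lemma 2 removes all these rows and leaves the corresponding summand of $F(T)\otimes_SE$. By (3), the projections commute with $d_\chi$. They therefore form a map of complexes that is an isomorphism in $\mathrm{hmf}$ in each homological degree.

On $F(T)\otimes_SE$, the differential $d_{mf}$ acts only on $E$. So the chain maps and homotopies giving $F(T)\simeq F(T')$, tensored with $\mathrm{id}_E$, commute with $d_{mf}$. This proves the second assertion. ∎

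Taking $T$ to be a single crossing shows that the choice of $u,v$ does not matter. Neither does the choice to number the ends from left to right: exchanging the indices $1$ and $2$ replaces $(p,q)$ by $(-p,-q)$ modulo $\ell$.

## 4. Positive stabilization

**Proposition 4.** *If $D_+$ is obtained from $D$ by adding a positive curl, then $\mathcal C(D_+)\simeq\mathcal C(D)$.*

*Proof.* Let the curl replace an arc from $y$ to $x$, where these are distinct marks, and put $S=k[x,y]$. Give the loop a single mark $z$, so that $(x_1,x_2,y_1,y_2)=(x,z,y,z)$. Then
$$\ell=x-y,\qquad p=0,\qquad q=y-z .$$
Equation (2) becomes $u\cdot(x-y)=W(x)-W(y)$. So the first row $(u,\ell)$ is the row $L$ of the original arc, and the complex of the curl is
$$L\otimes_S\Big[(v,0)\xrightarrow{\ \chi^1\ }(vq,0)\Big],$$
where the two rows in brackets are taken over $S[z]$.

By (3), $\chi^1$ is injective with image $S[z]\oplus qS[z]\theta$. We have $S[z]=qS[z]\oplus S$ and $d\theta=0$. Hence
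$$(vq,0)=\operatorname{im}\chi^1\ \oplus\ S\theta$$
as factorizations over $S$. The bracketed complex is therefore the direct sum of the contractible complex $(v,0)\xrightarrow{\cong}\operatorname{im}\chi^1$ and of $S\theta$ in homological degree $0$.

The generator $\theta$ is odd, of bidegree $(0,2)-(1,N+1)=(-1,1-N)$. Thus $C(D_+)\simeq\Sigma^{-1}C(D)$. The writhe has increased by one, which cancels this shift. ∎

## 5. The braid relations

In this section all complexes are ordinary complexes of $S$-modules. The potential no longer appears.

**Proposition 5.** *On two strands, $F(\sigma_1\sigma_1^{-1})\simeq I\simeq F(\sigma_1^{-1}\sigma_1)$.*

*Proof.* Let $z$ be the right-hand mark between the two crossings. The left-hand one equals $y_1+y_2-z$ in every resolution. By (1), the resolution with two wide edges has ring
$$B'=B[z]/\big((z-y_1)(z-y_2)\big)=B\cdot1\oplus B\cdot z .$$
For either order of the crossings, the complex has the form
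$$B\longrightarrow I\oplus B'\{0,-2\}\longrightarrow B\{0,-2\}$$
in degrees $-1,0,1$.

The component $B\to B'$ sends $1$, up to sign, to the element $q$ of the negative crossing. This is $y_1-z$ if that crossing is the lower one, and $x_1-z$ if it is the upper one. In both cases the component $B\to B\cdot z$ is an isomorphism. The component $B'\to B$ sends $1$ to $\pm1$, so it is an isomorphism on $B\cdot 1$.

Apply Lemma 1 with $U$ the sum of the first term and $B\cdot1$, and $V$ the sum of $B\cdot z$ and the last term. Only $I$ remains. ∎

**Proposition 6.** *On three strands, $F(\sigma_1\sigma_2\sigma_1)\simeq F(\sigma_2\sigma_1\sigma_2)$.*

*Proof.* Mark the three inner edges of $\sigma_1\sigma_2\sigma_1$ by $r,s,z$, so that the crossings have the following incoming and outgoing marks:
$$\text{bottom: }(y_1,y_2)\to(r,z),\qquad \text{middle: }(z,y_3)\to(s,x_3),\qquad \text{top: }(r,s)\to(x_1,x_2).$$
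From now on $p=x_3-y_3$ and $q=z-x_3$ refer to the middle crossing.

The complex is a cube of eight rings $Q_{111},\dots,Q_{000}$, whose edge maps are quotient maps up to sign. The three indices record the resolutions from top to bottom, with $1$ for a wide edge. Let $P$ be the quotient of $S$ obtained by equating coefficients in
$$(t-x_1)(t-x_2)(t-x_3)=(t-y_1)(t-y_2)(t-y_3). \tag{4}$$

*Step 1: the rings $Q_{111}$ and $Q_{101}$.* The relations (1) at the bottom and middle crossings give
$$(t-y_1)(t-y_2)(t-y_3)=(t-r)(t-s)(t-x_3).$$
The monic factor $t-x_3$ can be cancelled. So, given these relations, the relation (1) at the top crossing is equivalent to (4). Eliminating $r$ and $s$ by the linear relations at the bottom and middle crossings, we obtain
$$Q_{111}=G/(pq),\qquad Q_{101}=G/(p),\qquad\text{where}\quad G=P[z]/\big((z-y_1)(z-y_2)\big)=P\oplus Pq .$$
In terms of $q$, the relation defining $G$ reads
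$$q^2+(2x_3-y_1-y_2)\,q+(x_3-y_1)(x_3-y_2)=0 .$$
Multiply it by $p=x_3-y_3$. The last term vanishes, by (4) at $t=x_3$. Hence $pq^2\in Ppq$, and the ideal $Gpq$ is just $Ppq$. Therefore
$$Q_{111}=P\oplus(P/p)\,q,\qquad Q_{101}=(P/p)\oplus(P/p)\,q. \tag{5}$$

*Step 2: two cancellations.* The quotient map $Q_{111}\to Q_{101}$ respects (5) and is the identity on the second summands. Cancel these by Lemma 1. What remains is the subcomplex formed by the first summands in (5) and the other six rings.

Name those six rings by the positions of their wide edges, read from top to bottom:
$$Q_{110}=B_{12},\quad Q_{011}=B_{21},\quad Q_{100}=Q_{001}=B_1,\quad Q_{010}=B_2,\quad Q_{000}=B_\varnothing .$$
Each is a quotient of $S$. Indeed, smoothing the top or bottom crossing identifies two of $r,s,z$ with end marks, and a linear relation gives the third. Also $P/p=B_1$, as one sees by cancelling $t-x_3=t-y_3$ in (4).

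So all eight remaining modules are generated over $S$ by their elements $1$, which we denote by $[111],\dots,[000]$. The differential is
$$
\begin{aligned}
d[111]&=[011]-[101]+[110], & d[101]&=[001]-[100],\\
d[110]&=[010]-[100], & d[011]&=[001]-[010],
\end{aligned}
$$
together with $d[100]=d[010]=d[001]=[000]$.

The component $S[101]\to S[100]$ is minus the identity of $B_1$. By Lemma 1 we may pass to the quotient in which $[101]=0$ and $[100]=[001]$. This quotient is
$$P\xrightarrow{\ \binom11\ }B_{12}\oplus B_{21}\xrightarrow{\left(\begin{smallmatrix}-1&1\\ 1&-1\end{smallmatrix}\right)}B_1\oplus B_2\xrightarrow{\ (1\ \ 1)\ }B_\varnothing . \tag{6}$$
It lies in degrees $-3,\dots,0$ and has no bidegree shifts. Each entry $1$ denotes the natural map between quotients of $S$.

*Step 3: symmetry.* The rings $B$ and $I$, and the quotient map between them, are unchanged by left–right reflection. So the substitution $x_i\mapsto x_{4-i}$, $y_i\mapsto y_{4-i}$ turns $F(\sigma_1\sigma_2\sigma_1)$ into $F(\sigma_2\sigma_1\sigma_2)$. It fixes $P$ and $B_\varnothing$, exchanges $B_{12}$ with $B_{21}$, and exchanges $B_1$ with $B_2$. It therefore carries (6) to itself. Both complexes are thus homotopy equivalent to (6). ∎

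## 6. Proof of the theorem

Up to isomorphism, $\mathcal C(D)$ depends only on the pieces of $D$ and on how their ends are joined. So it is unchanged by the relations $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|>1$, and by cyclic permutation of the braid word.

The remaining braid relations preserve the writhe. Invariance under them follows from Propositions 3, 5 and 6, with $T$ the two- or three-strand part of the diagram where the move takes place. Conjugation is a cyclic permutation followed by cancellation of inverse pairs. Positive stabilization adds a positive curl, and is covered by Proposition 4.

In Wu's case all these equivalences preserve the four gradings. Finally, $H(-,d_{mf})$ is an additive functor from $\mathrm{hmf}$ to graded $k$-modules. It takes our equivalences to homotopy equivalences of complexes of graded modules, and these induce isomorphisms on $d_\chi$-homology. ∎

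**Remark 1 (other potentials).** The proof uses no property of $k$ or $W$. It covers Wu's potential over $\mathbb Z[a]$, and also the potential $\sum_i a_ix^i$ with independent coefficients proposed in [KR2, §1].

**Remark 2 (negative stabilization).** The same formulas recover Wu's observation that $\mathcal H_N$ is not invariant under negative stabilization. For the closure of $\sigma_1^{-1}$ with marks $x,z$, we have $\ell=p=0$, $q=x-z$ and $u=(N+1)ax^N$, and $a$ divides $v$. Let $\theta_1$ be the odd generator of the first row.

The element $a^{-1}d_{mf}(1)\in K_1$ is a $d_{mf}$-cycle with $\theta_1$-coefficient $(N+1)x^N$. Every $d_{mf}$-boundary, and every element of $\operatorname{im}\chi^0$, has $\theta_1$-coefficient in the ideal $(a,x-z)$, which does not contain $x^N$. So $\mathcal H_N$ of this closed braid is nonzero in homological degree $1$. For the one-strand braid it lies entirely in degree $0$.

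## Appendix. Translation from Wu's notation

Wu's variables $(x_1,y_1,x_2,y_2)$ at a crossing are our $(x_2,x_1,y_1,y_2)$. He starts with a factorization $\mathcal C_N(\Gamma_0)$ for two arcs and a factorization $\mathcal C_N(\Gamma_1)$ for a wide edge. He identifies them with $K_0$ and $K_1\{0,-1\}$, and *defines* $\chi^0,\chi^1$ by transporting the maps (3). His shifts for a positive or negative crossing are then ours followed by $\Sigma^{\pm1}$. So $\mathcal C_N(D)\cong\mathcal C(D)$ as complexes over $\mathrm{hmf}$, by construction.

For completeness we verify the two identifications. View a product of two rows as the exterior algebra on $\theta_1,\theta_2$.

*The wide edge.* The factorization $\mathcal C_N(\Gamma_1)\{0,1\}$ has four rows and two inner variables $e_1,e_2$. Two of the rows have right-hand entries $x_1+x_2-e_1$ and $x_1x_2-e_2$. Lemma 2, over the ground ring $k[x_1,x_2,y_1,y_2]$, removes them. It leaves
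$$(aU_1,\ell)\otimes(aU_2,\ x_1x_2-y_1y_2),$$
where $U_1,U_2$ are Wu's difference quotients. In the generators $\theta_1$ and $\theta_2-x_2\theta_1$ this is $K_1$, with $u=a(U_1+x_2U_2)$ and $v=aU_2$.

*The two arcs.* In the generators $\theta_1+\theta_2$ and $\theta_2$, the product of the two arc rows takes the form $(u',\ell)\otimes(v',p)$. Its potential is (2), so $(u-u')\ell+(vq-v')p=0$. Since $\ell$ and $p$ are coprime, $u-u'=cp$ and $vq-v'=-c\ell$ for a homogeneous polynomial $c$. Multiplication by $1+c\,\theta_1\theta_2$ is then an isomorphism onto $K_0$.
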